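\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\C{{\mathbb C}}
\def\J{{\mathcal J}}
\def\P{{\mathcal P}}
\def\Crit{{\mathcal Cr}}
\def\cut{{\mathcal Cut}}
\def\sm{\setminus}
\def\ulambda{\underline\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\lev}{level}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Lifting measures with positive Lyapunov exponent]
{Lifting Measures with Positive Lyapunov Exponent: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complex polynomial with a dendrite Julia set, Bruin and Todd
showed that an invariant or $\delta$--conformal measure lifts to the
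canonical Markov extension exactly when it gives positive mass to
the points with positive Lyapunov exponent. We give a short,
self--contained proof which needs neither unstable manifolds nor
induced maps. It includes the invariant probability equivalent to a
liftable conformal measure.
\end{abstract}

\maketitle

\section{Introduction}

The ergodic theory of a polynomial is much harder when its Julia set
contains critical points, since there is then usually no finite
Markov partition. One remedy is to pass to a non--compact extension
which does have the Markov property. The price is that a measure
carried up to the extension may drift off to infinity. Measures for
which some mass stays behind are called {\em liftable}, and one
wants to recognise them.

For interval maps the extension is due to Hofbauer \cite{H}. Keller
showed that ergodic measures of positive entropy are liftable
\cite{K1}, and related the liftability of Lebesgue measure to
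pointwise Lyapunov exponents \cite{K2}; see \cite{BK} for invariant
measures with positive exponent. Bruin and Todd \cite{BT} built the
extension for polynomials with dendrite Julia sets. Their main
theorem has two halves. An ergodic invariant measure is liftable
precisely when its exponent is positive \cite[Proposition 2 and
Theorem 2]{BT}. A conformal measure is liftable precisely when the
lower pointwise exponent is positive on a set of positive measure,
and it is then equivalent to an invariant probability \cite[Theorem
4 and Lemma 13]{BT}.

The proof in \cite{BT} draws on Keller's lifting theorem, the ergodic
decomposition, Ledrappier's unstable manifolds \cite{L}, first return
maps with Kac's Lemma and the Folklore Theorem, and a count of paths
in the Markov graph which follows cutpoints of every age. Since then,
Dobbs \cite{D} has given an elementary construction of the unstable
manifolds, and Pesin, Senti and Zhang \cite{PSZ} have lifted measures
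of positive entropy to inducing schemes for the same polynomials.
Both papers start from an invariant measure.

Here we prove both halves under the hypotheses of \cite{BT}, taking
only definitions from that paper. Three short arguments do the work.
\begin{itemize}
\item Taylor's formula bounds from below the size of the images of a
continuum which contains a critical point (Lemma~\ref{lem:growth}).
This replaces the unstable manifolds. Lifting an invariant measure
then requires no inverse branches, no distortion estimates and no
ergodicity.
\item One weighted recursion counts the cylinders whose orbits stay
high in the extension (Lemma~\ref{lem:count}). This replaces the
analysis of the Markov graph.
\item Retracting the plane onto the Julia set along external rays
produces all the inverse branches needed for the converse
(Lemma~\ref{lem:branches}). Koebe's theorems are applied to these
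branches directly, without inducing.
\end{itemize}
As a by--product, every lift of an invariant measure $\mu$ projects
exactly to the restriction of $\mu$ to the set of positive exponents.
We do not revisit the complementary results of \cite{BT} on
ergodicity, entropy and dimension.

Several ideas are borrowed. From \cite{BT} come the use of the
natural extension with shrinking cylinders, the reason why cutpoints
carry no mass, the reduction of the conformal case to a count of
cylinders, and the distortion argument for absolute continuity.
Lemma~\ref{lem:growth} is a cruder relative of the estimates in
\cite[Section 2]{D}, and we feed it the same two consequences of the
ergodic theorem. Cutting an itinerary into long blocks which shadow
the boundary of the partition goes back to Hofbauer and Keller. Our
version of this, like the connectedness argument in
Lemma~\ref{lem:domains}(c), is closest to Buzzi \cite{Bu}; the
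weights are as in Kraft's inequality. The first step of
Proposition~\ref{prop:positive} is a form of the classical shrinking
lemma.

Section~\ref{sec:extension} describes the extension in terms of
cylinders. In Section~\ref{sec:lifts} we show that every lift is
invariant and has positive exponents. Invariant measures are treated
in Section~\ref{sec:invariant} (Theorem~\ref{thm:invariant}) and
conformal measures in Section~\ref{sec:conformal}
(Theorem~\ref{thm:conformal}). The count is in the appendix.

\section{Cylinders and the Markov extension}\label{sec:extension}

Throughout, $f$ is a polynomial of degree at least $2$ whose Julia
set $\J$ is connected and locally connected, with $\C\sm\J$
connected. So $\J$ is also the filled Julia set, has empty interior,
and contains the critical set $\Crit$. In particular no critical
point is periodic. Moreover $\J$ is a dendrite: it contains no simple
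closed curve, any two of its points are joined by a unique arc
$[x,y]$, and a subcontinuum containing $x$ and $y$ contains $[x,y]$.
Hence two subcontinua have connected intersection. See \cite{N} for
dendrites and \cite{M} for Julia sets and external rays.

For each $c\in\Crit$ choose a finite, nonempty set of external rays
landing at $f(c)$. Their preimages landing at $c$, together with $c$,
cut the plane into open {\em wedges}. Let $\P_1$ be the partition of
$\J\sm\Crit$ in which two points are together if they share a wedge
at every $c$, and put $N=\#\P_1$. The {\em $n$--cylinders} are the
nonempty sets $\bigcap_{k=0}^{n-1}f^{-k}(Y_k)$ with $Y_k\in\P_1$.
They form the collection $\P_n$, where $\P_0=\{\J\}$, and $Z_n[z]$ is
the one containing $z$. Write
\[
j(z)=\min\{j\ge0: f^j(z)\in\Crit\}\in\{0,1,\dots,\infty\},
\]
and call $z$ {\em precritical} if $j(z)<\infty$. The $n$--cylinders
are disjoint and open in $\J$, and their union is the complement of
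the finite set $\{j<n\}$. Thus
$\overline Z\sm Z=\overline Z\cap\{j<n\}$ for $Z\in\P_n$.

\begin{definition}
A {\em domain} $D$ is a copy of a compact set $\pi(D)\subset\J$ with
finitely many marked points, its {\em cutpoints}, each having an {\em
age} and an {\em origin}. Domains with the same data are identified.
They are generated from the {\em base} $\hat\J_0$, a copy of $\J$
without cutpoints, by the following rule \cite{BT}.

If $Y\in\P_1$ meets $\pi(D)$, then $D$ has a successor $D_Y$ with
$\pi(D_Y)=\overline{f(\pi(D)\cap Y)}$. The cutpoints of $D_Y$ are the
points $f(p)$, where $p\in\pi(D)\cap\overline Y$ is a cutpoint of $D$
or a critical point. If $p$ is a cutpoint of age $a$, then $f(p)$ has
age $a+1$ and the same origin. Otherwise $f(p)$ has age $1$ and
origin $p$.

The {\em Markov extension} $\hat\J$ is the disjoint union of all
domains, with projection $\pi(z,D)=z$, and $\cut$ is the set of all
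cutpoints. The map $\hat f(z,D)=(f(z),D_{Z_1[z]})$ is defined and
continuous off $\pi^{-1}(\Crit)$. The {\em level} of $D$ is the
greatest age of its cutpoints, or $0$ if it has none. The domains of
level at most $R$ make up $\hat\J_R$.
\end{definition}

Let $i(z)=(z,\hat\J_0)$. For an $n$--cylinder $Z$ with itinerary
$Y_0,\dots,Y_{n-1}$, let $D(Z)$ be the domain reached from the base
by taking these successors in turn. So
$\hat f^n(i(z))=(f^n(z),D(Z))$ for $z\in Z$.

\begin{lemma}\label{lem:domains}
\begin{enumerate}
\item[(a)] If $Z\in\P_n$, then $\overline Z$ is a continuum on which
$f^n$ is injective.
\item[(b)] Every domain is $D(Z)$ for some $n$ and $Z\in\P_n$. The
domain $D(Z)$ is a copy of $f^n(\overline Z)$, and its cutpoints are
the points $f^n(y)$, $y\in\overline Z\sm Z$, with age $n-j(y)$ and
origin $f^{j(y)}(y)$. In particular, if its level is $a>0$, then
$f^{n-a}(\overline Z)$ meets $\Crit$.
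\item[(c)] $\hat\J_R$ consists of finitely many domains, so it is
compact and open.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x,y\in Y\in\P_1$ and $c\in\Crit$. Each component of
$[x,y]\sm\{c\}$ contains $x$ or $y$ and meets no ray, so it lies in
the same wedge at $c$ as $Y$. Hence $[x,y]\subset\overline Y$, and
$\overline Y$ is connected. Near $c$, the map $f$ is a cyclic
branched covering. Its nontrivial deck transformations rotate the
preimage rays at $c$ and fix none of them, so they move every wedge.
Hence $f$ is locally injective on $\overline Y$. If it identified the
ends of an arc in $\overline Y$, then a minimal subarc with this
property would map onto a simple closed curve in $\J$. So $f$ is
injective on $\overline Y$.

Now let $Z=Z'\cap f^{-n}(Y)\in\P_{n+1}$, where (a) holds for
$Z'\in\P_n$. The set $C=\overline{Z'}\cap f^{-n}(\overline Y)$ is
mapped homeomorphically by $f^n$ onto the continuum
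$f^n(\overline{Z'})\cap\overline Y$, and $f^{n+1}$ is injective on
it. Since $C\sm Z$ is finite and $C$ has no isolated points,
$C=\overline Z$.

(b) Suppose that $D=D(Z')$ is as described. The open set $Y$ meets
$\pi(D)=f^n(\overline{Z'})$ exactly when $Z=Z'\cap f^{-n}(Y)$ is
nonempty. In that case, by the previous paragraph,
\[
f^n(Z)\subset\pi(D)\cap Y\subset\pi(D)\cap\overline Y
=f^n(\overline Z).
\]
The rule for successors now gives the description of $D_Y=D(Z)$.

(c) Let $Z\in\P_{m+R}$ have $\lev(D(Z))\le R$, and write
$Z=Z'\cap f^{-m}(Z'')$ with $Z'\in\P_m$ and $Z''\in\P_R$. By (b),
$j\ge m$ on $\overline Z$, so $\overline Z\subset Z'$. As $f^m(Z')$
is open in $\J$,
\[
f^m(\overline Z)\subset f^m(Z')\cap\overline{Z''}
\subset\overline{f^m(Z')\cap Z''}=f^m(\overline Z).
\]
So $f^m(\overline Z)$ is open and closed in the continuum
$\overline{Z''}$, and therefore equals it. By (b), $D(Z)=D(Z'')$.
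Thus every domain in $\hat\J_R$ comes from a cylinder of length at
most $R$.
\end{proof}

{\bf Neighbourhoods of domains:} Let $\rho:\C\to\J$ fix $\J$
pointwise and send each external ray to its landing point. Since $\J$
is locally connected, the Riemann map $\psi:\{|w|>1\}\to\C\sm\J$
extends continuously to the unit circle (Carath\'eodory's Theorem).
So $\rho:\psi(w)\mapsto\psi(w/|w|)$ is continuous. For a domain $D$
put
\[
U_D=\rho^{-1}\bigl(\pi(D\sm\cut)\bigr).
\]

\begin{lemma}\label{lem:branches}
\begin{enumerate}
\item[(a)] If $Z\in\P_n$, then $U_{D(Z)}$ is open in $\C$, and
$f^n:\rho^{-1}(Z)\to U_{D(Z)}$ has a holomorphic inverse $g_Z$.
\item[(b)] Suppose that $(x,D)\notin\cut$, $x$ is not precritical and
$\hat f^n(x,D)\in D'$. Then $f^n$ has a holomorphic inverse branch on
$U_{D'}$ taking $f^n(x)$ to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f$ takes rays homeomorphically onto rays, and it is a local
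homeomorphism at each $y\in\J\sm\Crit$. So it maps $\rho^{-1}(y)$
bijectively onto $\rho^{-1}(f(y))$. By Lemma~\ref{lem:domains}, $f^n$
maps $Z$ bijectively onto $\pi(D(Z)\sm\cut)$. Hence it maps the open
set $\rho^{-1}(Z)$ bijectively onto $U_{D(Z)}$, which proves (a). For
(b), write $D=D(Z)$ with $Z\in\P_k$ and put $Z'=Z_{k+n}[g_Z(x)]$.
Then $D'=D(Z')$, and $f^k\circ g_{Z'}$ is the required branch.
\end{proof}

If $x\in\J$ and $B(x,2r)\subset U_D$, we call
$\hat B=D\cap\pi^{-1}(B(x,r))$ a {\em good disc} of radius $r$. It is
open in $\hat\J$, and $\pi$ maps it homeomorphically onto
$B(x,r)\cap\J$. Countably many good discs cover $\hat\J\sm\cut$.

\section{Lifted measures}\label{sec:lifts}

{\bf Standing assumptions:} As in \cite{BT}, $\mu$ will be a Borel
probability measure on $\J$ such that
\begin{equation}\label{CO}
\mu\{z: z\text{ is precritical}\}=0.\tag{$\Crit_0$}
\end{equation}
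In Theorem~\ref{thm:invariant} only, we also use the other hypothesis
of that paper:
\begin{equation}\label{SC}
\lim_{n\to\infty}\diam Z_n[z]=0\quad\text{for $\mu$--a.e. }z.\tag{SC}
\end{equation}
It is pointed out in \cite[Section 2]{BT} that, by work of Blokh and
Levin \cite{BL}, condition \eqref{SC} always holds for the present
polynomials.

\begin{definition}
A {\em lift} of $\mu$ is a limit point $\hat\mu$ of the measures
\[
\hat\mu_n=\frac1n\sum_{k=0}^{n-1}(\hat f^k\circ i)_*\mu
\]
in the vague topology, that is, against continuous functions of
compact support. The measure $\mu$ is {\em liftable} if it has a
nonzero lift.
\end{definition}

Lifts always exist, and have mass at most $1$. Along a subsequence
converging to $\hat\mu$ we have
$\hat\mu_n(\hat\J_R)\to\hat\mu(\hat\J_R)$, by
Lemma~\ref{lem:domains}(c), and
\begin{equation}\label{eq:lsc}
\int\phi\,d\hat\mu\le\liminf\int\phi\,d\hat\mu_n
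\quad\text{for all lower semicontinuous }\phi\ge0.
\end{equation}

\begin{lemma}\label{lem:lift}
Every lift $\hat\mu$ vanishes on $\cut\cup\pi^{-1}(\Crit)$ and is
$\hat f$--invariant.
\end{lemma}

\begin{proof}
Let $(p,D)$ be a point of this countable set, and let $m>l=\lev(D)$.
Removing from $D$ the closures of $m$--cylinders which miss $p$
leaves an open neighbourhood $W$ of $(p,D)$. If $(x,D)\in W$ and $x$
is not precritical, then $p\in\overline{Z_m[x]}$. So for
$1\le k\le m$ the domain containing $\hat f^k(x,D)$ has the cutpoint
$f^k(p)$, of age at least $k$. For $l<k\le m$ this domain is not $D$.
A non--precritical orbit therefore visits $W$ at most $l+1$ times in
any $m$ consecutive steps. By \eqref{eq:lsc},
$\hat\mu\{(p,D)\}\le\hat\mu(W)\le(l+1)/m$, and $m$ is arbitrary.

Let $\phi\ge0$ be continuous with compact support. Then
$\phi\circ\hat f$, extended by $0$ to $\pi^{-1}(\Crit)$, is lower
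semicontinuous, and its $\hat\mu_n$--integral is within $\max\phi/n$
of that of $\phi$. So \eqref{eq:lsc} gives
$\hat f_*\hat\mu\le\hat\mu$. These measures have the same finite
mass, so they are equal.
\end{proof}

Let $\ulambda(z)=\liminf_n\frac1n\log|Df^n(z)|$, written $\lambda(z)$
when the limit exists, and put
\[
E=\{z\in\J:\ulambda(z)>0\}.
\]
Since $\log|Df|$ is bounded above on $\J$, Birkhoff's Ergodic Theorem
shows that $\lambda$ exists in $[-\infty,\infty)$ almost everywhere
for each finite invariant measure.

\begin{proposition}\label{prop:positive}
For every lift $\hat\mu$, the measure $\nu=\pi_*\hat\mu$ is
$f$--invariant and $\lambda>0$ holds $\nu$--a.e.
\end{proposition}

\begin{proof}
Invariance follows from Lemma~\ref{lem:lift}. By the same lemma, it
suffices to show that $\lambda\circ\pi>0$ almost everywhere on a given
good disc $\hat B\subset D$. Let $r$ be its radius.

Take a closed disc $\Delta$ which contains the $r$--neighbourhood of
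$\J$ and satisfies $f^{-1}(\Delta)\subset\Delta$. The compact sets
$f^{-n}(\Delta)$ decrease to $\J$, which has empty interior. So there
is $L$ such that for $n\ge L$ they contain no disc of radius $r/8$.
If $g$ is an inverse branch of $f^n$ on $B(y,r)$ with $y\in\J$, then
its image lies in $f^{-n}(\Delta)$. By Koebe's one--quarter theorem
\cite{P}, this image contains a disc of radius $r|Dg(y)|/4$. Hence
$|Dg(y)|\le\frac12$ if $n\ge L$.

By Birkhoff's Theorem, $\hat\mu$--a.e. $(x,D)\in\hat B$ visits
$\hat B$ at times $0=n_0<n_1<\cdots$ with $n_k/k\to\tau(x)<\infty$.
We may assume that $x$ is not precritical and that $\lambda(x)$
exists. As $B(f^{n_{k+L}}(x),r)\subset U_D$,
Lemma~\ref{lem:branches}(b) and the previous paragraph show that the
derivative along the orbit at least doubles between times $n_k$ and
$n_{k+L}$. So $|Df^{n_{kL}}(x)|\ge2^k$, and
$\lambda(x)\ge(\log2)/(L\tau(x))>0$.
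\end{proof}

\section{Liftability of invariant measures}\label{sec:invariant}

By Lemma~\ref{lem:domains}(b), a high level means that a continuum
through a critical point is later mapped into the closure of a long
cylinder. The next lemma shows that expansion along the orbit keeps
such an image from being small. Let $M$ be the maximum of $|D^2f|$ on
the convex hull of $\J$. For $0<\theta<1$ put
$b_\theta(x)=(1-\theta)|Df(x)|/M$.

\begin{lemma}\label{lem:growth}
Let $C\subset\J$ be a continuum which meets $\Crit$, let $x\in C$,
and write $x_k=f^k(x)$. Then for all $a\ge1$ and $0<\theta<1$,
\[
\diam f^a(C)\ge\min_{1\le k\le a}\
\theta^k\,|Df^k(x_{a-k})|\,b_\theta(x_{a-k}).
\]
\end{lemma}

\begin{proof}
Let $r_k=\max\{|y-x_k|:y\in f^k(C)\}$. Since $Df$ vanishes somewhere
on $C$, we have $r_0\ge|Df(x)|/M\ge b_\theta(x)$. Since $f^k(C)$ is
connected, it contains a point $y$ at distance exactly
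$t=\min\{r_k,b_\theta(x_k)\}$ from $x_k$. By Taylor's formula,
\[
r_{k+1}\ge|f(y)-f(x_k)|\ge|Df(x_k)|\,t-Mt^2
\ge\theta\,|Df(x_k)|\min\{r_k,b_\theta(x_k)\}.
\]
By induction, $r_a$ is at least the stated minimum.
\end{proof}

\begin{theorem}\label{thm:invariant}
Let $\mu$ be an $f$--invariant probability measure satisfying
\eqref{CO} and \eqref{SC}. Then $\pi_*\hat\mu=\mu|_E$ for every lift
$\hat\mu$. In particular, $\mu$ is liftable if and only if
$\mu(E)>0$. For ergodic $\mu$ this is equivalent to
$\int\log|Df|\,d\mu>0$, and every lift is then an invariant
probability measure projecting to $\mu$.
\end{theorem}

\begin{proof}
We have $\pi_*\hat\mu_n=\mu$, so $\pi_*\hat\mu\le\mu$ by
\eqref{eq:lsc}. Proposition~\ref{prop:positive} improves this to
$\pi_*\hat\mu\le\mu|_E$. It remains to show that
$\hat\mu(\hat\J)\ge\mu(E)$.

Let $\tilde\mu$ be the natural extension of $\mu$. This is the
shift--invariant probability measure on backward orbits
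$\tilde z=(z_0,z_1,\dots)$, $f(z_{k+1})=z_k$, under which each $z_k$
has distribution $\mu$. Define
\[
s(\tilde z)=\sup_{\theta\in\mathbb Q\cap(0,1)}\ \inf_{k\ge1}\
\theta^k\,|Df^k(z_k)|\,b_\theta(z_k).
\]
The shift is invertible and has the same invariant sets as its
inverse, so Birkhoff's Theorem gives
$\frac1k\log|Df^k(z_k)|\to\lambda(z_0)$ almost surely. Suppose that
this limit is positive. Then no $z_k$, $k\ge1$, is critical, and
taking successive differences gives $\frac1k\log|Df(z_k)|\to0$. So
for $\theta>e^{-\lambda(z_0)}$ the terms in the infimum are positive
and tend to infinity. Therefore $\tilde\mu\{s>0\}\ge\mu(E)$.

Suppose that $Z=Z_{n+R}[z_n]$ has $\lev(D(Z))=a+R$ with $a\ge1$. By
Lemma~\ref{lem:domains}, $C=f^{n-a}(\overline Z)$ is a continuum
containing $z_a$ and a critical point. Since
$f^a(C)\subset\overline{Z_R[z_0]}$, Lemma~\ref{lem:growth} gives
$\diam Z_R[z_0]\ge s(\tilde z)$. As $z_n$ has distribution $\mu$, it
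follows that for all $n\ge0$,
\[
\mu\{z:\hat f^{n+R}(i(z))\in\hat\J_R\}\ \ge\
\tilde\mu\{\tilde z:\diam Z_R[z_0]<s(\tilde z)\}.
\]
The right hand side does not depend on $n$, so it is a lower bound
for $\hat\mu(\hat\J_R)$. By \eqref{SC} it tends to $\tilde\mu\{s>0\}$
as $R\to\infty$. Hence $\hat\mu(\hat\J)\ge\mu(E)$.

Finally, if $\mu$ is ergodic, then $\lambda=\int\log|Df|\,d\mu$
almost everywhere.
\end{proof}

\section{Liftability of conformal measures}\label{sec:conformal}

Let $\delta>0$. A probability measure $\mu$ on $\J$ is {\em
$\delta$--conformal} \cite{S} if $\mu(f(A))=\int_A|Df|^\delta\,d\mu$
whenever $f$ is injective on the Borel set $A\subset\J$. The same
formula then holds for the iterates of $f$.

\begin{theorem}\label{thm:conformal}
A $\delta$--conformal measure $\mu$ satisfying \eqref{CO} is liftable
if and only if $\mu(E)>0$. In that case every lift is nonzero, and
its normalised projection is an $f$--invariant probability measure
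equivalent to $\mu$, with density bounded away from zero. Moreover,
$\lambda$ then exists and is positive $\mu$--a.e.
\end{theorem}

For an $n$--cylinder $Z$, let $V(Z)$ be the number of times
$k\in\{1,\dots,n\}$ at which $\hat f^k(i(Z))\subset\hat\J_R$. We need
the following count, proved in the appendix.

\begin{lemma}\label{lem:count}
For each $\eta>0$ there are $R\ge1$ and $\eps>0$ such that for all
$n$,
\[
\#\{Z\in\P_n:V(Z)\le\eps n\}\le e^{2\eta n}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Suppose that $\mu(E)>0$. Choose $\eta>0$ such that
$\alpha=\mu\{\delta\ulambda>3\eta\}$ is positive, and take $R$ and
$\eps$ from Lemma~\ref{lem:count}. By Fatou's Lemma, the sets
$G_n=\{|Df^n|^\delta\ge e^{3\eta n}\}$ satisfy
$\liminf\mu(G_n)\ge\alpha$. For each $Z\in\P_n$,
\[
e^{3\eta n}\mu(Z\cap G_n)\le\mu(f^n(Z))\le1.
\]
So the cylinders with $V(Z)\le\eps n$ cover a part of $G_n$ of
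measure at most $e^{-\eta n}$, and
\[
\hat\mu_{n+1}(\hat\J_R)\ge
\frac{\eps n}{n+1}\bigl(\mu(G_n)-e^{-\eta n}\bigr).
\]
Hence $\hat\mu(\hat\J_R)\ge\eps\alpha>0$ for every lift $\hat\mu$.

Conversely, let $\hat\mu$ be a nonzero lift and $\nu=\pi_*\hat\mu$.
By Proposition~\ref{prop:positive}, all the remaining claims follow
once we show that $\nu\ll\mu$ and that $\nu$ dominates a positive
multiple of $\mu$.

Let $\hat B\subset D$ be a good disc, which we identify with
$B=\pi(\hat B)$. As $B$ is nonempty and open in $\J$, we have
$f^m(B)=\J$ for some $m$, see \cite{M}. Conformality then gives, with
$\Lambda=\max_\J|Df|^{m\delta}$,
\begin{equation}\label{eq:spread}
\mu(A)\le\Lambda\,\mu(B\cap f^{-m}(A))
\quad\text{for all Borel sets }A\subset\J.
\end{equation}
In particular $\mu(B)>0$. By Lemma~\ref{lem:branches}(a), the
restriction of $\hat\mu_n$ to $\hat B$ has density
\[
h_n=\frac1n\sum_{k=0}^{n-1}\ \sum_{Z\in\P_k,\ D(Z)=D}|Dg_Z|^\delta
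\]
with respect to $\mu$. Koebe's distortion theorem \cite{P} says that
if $g$ is univalent on $B(x,2r)$, then $|Dg|$ varies by a factor of
at most $81$ on $B(x,r)$. So $\sup_Bh_n\le81^\delta\inf_Bh_n$. Since
$\int_Bh_n\,d\mu=\hat\mu_n(\hat B)\le1$, we get
$81^{-\delta}\hat\mu_n(\hat B)\le h_n\le81^\delta/\mu(B)$ on $B$.
Passing to the vague limit and using \eqref{eq:lsc},
\[
81^{-\delta}\hat\mu(\hat B)\cdot\mu\ \le\ \hat\mu\ \le\
\frac{81^\delta}{\mu(B)}\cdot\mu\qquad\text{on }\hat B.
\]

By Lemma~\ref{lem:lift}, countably many good discs carry all of
$\hat\mu$. So the upper bound gives $\nu\ll\mu$. Also, one of these
discs has $\kappa=81^{-\delta}\hat\mu(\hat B)>0$. The invariance of
$\nu$, the lower bound and \eqref{eq:spread} then give
\[
\nu(A)=\nu(f^{-m}(A))\ge\kappa\,\mu(B\cap f^{-m}(A))
\ge\kappa\Lambda^{-1}\mu(A)
\]
for every Borel set $A\subset\J$.
\end{proof}

\section*{Appendix}

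\begin{proof}[Proof of Lemma~\ref{lem:count}]
Call a cylinder {\em critical} if its closure contains some
$c\in\Crit$. The itinerary of such a cylinder is dictated by the
orbit of $c$, except at the times when that orbit is in $\Crit$.
There are at most $\#\Crit$ such times, as no critical point is
periodic. So there are at most $K=\#\Crit\cdot N^{\#\Crit}$ critical
cylinders of each length. Choose $R$ with
$K\sum_{a>R}e^{-\eta a}\le\frac12$, and put
\[
S_n=\sum_{Z\in\P_n}(2N)^{-V(Z)},\qquad\text{so that }S_0=1.
\]

Let $Z\in\P_n$, $n\ge1$, and $a=\lev(D(Z))$. If $a\le R$, then $Z$ is
determined by its last symbol and the $(n-1)$--cylinder $Z'\supset Z$,
and $V(Z)=V(Z')+1$. If $a>R$, then by Lemma~\ref{lem:domains}(b) the
last $a$ symbols of $Z$ define a critical cylinder. So $Z$ is
determined by one of at most $K$ words and the $(n-a)$--cylinder
$Z'\supset Z$, and $V(Z)\ge V(Z')$. Therefore
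\[
S_n\le\tfrac12S_{n-1}+K\sum_{R<a\le n}S_{n-a},
\]
and $S_n\le e^{\eta n}$ by induction. Take $\eps=\eta/\log(2N)$. Each
$Z$ with $V(Z)\le\eps n$ contributes at least $e^{-\eta n}$ to $S_n$,
so there are at most $e^{2\eta n}$ of them.
\end{proof}

\end{document}
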